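\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\qtr}{\widehat{tr}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tet}{Tet}
\DeclareMathOperator{\Res}{Res}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\iu}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\skein}{\mathcal S}
\newcommand{\qglue}{\widehat{\mathcal G}}
\newcommand{\qm}{\hat m}
\newcommand{\ql}{\hat l}
\newcommand{\mon}[1]{[\vec z^{\,#1}]}
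\newcommand{\Laur}{\BZ(\!(q^{1/4})\!)}

\begin{document}

\title{Weyl symmetry and Dehn filling for the 3d-index of the skein module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Yu extended the 3d-index to the even skein module of a cusped
hyperbolic 3-manifold with no non-peripheral mod 2 homology. We remove the
homological hypothesis and prove that, with any skein inserted, the index is
unchanged when the peripheral class is negated at any one cusp. For knots this
Weyl symmetry was conjectured by Agarwal, Gang, Lee and Romo. It holds for every
1-efficient triangulation. We also show that for all but finitely many Dehn
fillings of a one-cusped manifold, the Gang--Yonekura formula gives a map on the
skein module of the closed manifold. The main tool is a formula for the index of
a link as the residue of a Turaev--Viro sum.
\end{abstract}

\maketitle

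{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The 3d-index, skein insertions and Weyl symmetry}

Let $M$ be a compact, connected, oriented 3-manifold bounded by $r\ge1$ tori. The
3d-index of Dimofte--Gaiotto--Gukov~\cite{DGG} attaches a $q$-series to an ideal
triangulation $\T$ of $M$ and a class $\gamma\in H_1(\partial M;\BZ)$. It
converges when $\T$ is 1-efficient, and it gives a topological invariant when $M$
is hyperbolic~\cite{GHRS}.

Garoufalidis and Yu~\cite{GY2} showed how to insert a link into this series. The
3d quantum trace $\qtr_\T\colon\skein(M)\to\qglue(\T)$ of~\cite{GY1,PP} takes the
Kauffman bracket skein module to the quantum gluing module. They compose it with
a lattice sum $I_\T$. Their main theorem is that this gives a canonical map on
the even part of $\skein(M)$, provided that $M$ is hyperbolic and
$H_1(\partial M;\BZ/2)\to H_1(M;\BZ/2)$ is onto.

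The original index is not literally a value of that map. A class $\gamma$ acts on
$\qglue(\T)$ by a monomial $\qm_\gamma$, and the index with charge $\gamma$ and
insertion $x\in\skein(M)$ is
\begin{equation}\label{eq.ext}
I_\T(\gamma;x)=I_\T\big(\qm_\gamma\qtr_\T(x)\big).
\end{equation}
For $\gamma$ on one boundary torus, however, the peripheral skein $K_\gamma$ acts
by $\qm_\gamma+\qm_\gamma^{-1}$. So the skein module sees only the sum
$I_\T(\gamma;x)+I_\T(-\gamma;x)$.

Agarwal--Gang--Lee--Romo~\cite{AGLR} conjectured, for knot complements, that the
two terms are equal. In physics this is the action of the Weyl group of an
enhanced flavor symmetry~\cite{GaYo}. It cannot be read off from the lattice sum:
the two sides count normal surfaces that spin in opposite directions, and the
equality fails if $\qtr_\T(x)$ is replaced by a general element of
$\qglue(\T)$~\cite{AGLR}. In~\cite[Sec.~5.6]{GY2} it is explained for the $4_1$
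knot by reversibility, and the general case is left open. With no insertion, and
at a cusp triangulated in the standard way by two tetrahedra, it follows from the
involution of that cusp described in~\cite{CHR}. We know of no earlier proof for
a general triangulation, even for the empty link.

\subsection{Our results}

We take $\skein(M)$ over $\BZ[q^{\pm1/4}]$ and write
$\gamma=(\gamma_1,\dots,\gamma_r)$, with one class for each torus. If $\beta$ is
primitive, $K_\beta$ is the simple closed curve in that class, and $K_{d\beta}$
is its $d$-th Chebyshev polynomial of the first kind. In particular $K_0=2$.

\begin{theorem}\label{thm.1}
Every oriented cusped hyperbolic 3-manifold $M$ has a canonical linear map
\[
I_M\colon\skein(M)\to\Laur
\]
with the following properties, for each $\T$ in the canonical class of
triangulations of~\cite{GHRS}.
\begin{itemize}
\item[(a)] $I_M=I_\T\circ\qtr_\T$, and $I_M$ extends the map of~\cite{GY2}
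whenever that map is defined.
\item[(b)] For all $\gamma\in H_1(\partial M;\BZ)$ and $x\in\skein(M)$,
\[
I_\T(\gamma;x)=2^{-r}I_M(K_{\gamma_1}\cdots K_{\gamma_r}\,x).
\]
In particular, the 3d-index of $\gamma$ is
$2^{-r}I_M(K_{\gamma_1}\cdots K_{\gamma_r})$.
\end{itemize}
\end{theorem}

This comes from a statement about triangulations that needs no hyperbolicity.
Part (b) below is the conjecture of~\cite{AGLR}, for each cusp separately.

\begin{theorem}\label{thm.2}
For every 1-efficient triangulation $\T$ of $M$, the sum~\eqref{eq.IT} defines a
linear map $I_\T$ on all of $\qglue(\T)$, with the following properties.
\begin{itemize}
\item[(a)] $I_\T\circ\qtr_\T$ takes values in $\Laur$. It is unchanged by 2--3
and 0--2 moves between 1-efficient triangulations.
\item[(b)] For all $\gamma$, all $x\in\skein(M)$ and all signs $\epsilon_i=\pm1$,
\[
I_\T\big((\epsilon_1\gamma_1,\dots,\epsilon_r\gamma_r);x\big)
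=I_\T\big((\gamma_1,\dots,\gamma_r);x\big).
\]
\end{itemize}
\end{theorem}

The triangulations in the canonical class are 1-efficient, and they are connected
through 1-efficient triangulations by the moves in (a) and their
inverses~\cite[Sec.~6]{GHRS}. So (a) defines $I_M$, just as in~\cite{GY2}.
Theorem~\ref{thm.1}(b) follows from (b) and the peripheral
formula~\eqref{eq.peri}. The comparison with~\cite{GY2} is made in
Section~\ref{sub.def}.

The 3+1 dimensional theory that motivates~\cite{GY2} has the skein modules of
\emph{closed} 3-manifolds as its state spaces. Our third result reaches such
manifolds.

\begin{theorem}\label{thm.3}
Let $r=1$ and let $\T$ be 1-efficient. For all but finitely many slopes $\alpha$,
and any class $\lambda$ dual to $\alpha$, the series
\begin{equation}\label{eq.GY}
I_\T(0;x)+\sum_{k\ge1}(-1)^k(q^{k/2}+q^{-k/2})I_\T(k\alpha;x)
-\sum_{k\in\BZ}(-1)^kI_\T(k\alpha+2\lambda;x)
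\end{equation}
converges for every $x\in\skein(M)$ and depends only on the image of $x$ in the
Dehn filling $M(\alpha)$. It therefore defines a linear map
$\skein(M(\alpha))\to\Laur$.
\end{theorem}

An explicit sufficient condition on $\alpha$ is given in Section~\ref{sub.conv}.
If $M$ is hyperbolic, then for all but finitely many $\alpha$ the core of the
filling is the unique shortest geodesic of $M(\alpha)$. In that case $M(\alpha)$
determines $(M,\alpha)$, and the map built from $I_M$ is a topological invariant
of the closed manifold.

The proof of Theorem~\ref{thm.2} uses a Turaev--Viro sum with a link inserted, in
which a coloring of total weight $s$ is counted with the factor $t^s$. We show
that the index is the residue of this sum at $t=1$. A peripheral curve splits the
sum into two parts, whose residues are $I_\T(\pm\gamma;x)$. Pushing the curve
across the end of an edge multiplies these parts by $t$ and $t^{-1}$. After one
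trip around the torus the curve is back where it began, and this forces the two
residues to agree.

\begin{remark}
Turaev--Viro sums at generic $q$, and their linear divergence, were studied by
Frohman and Kania-Bartoszynska~\cite{FKB}. Garoufalidis and van der
Veen~\cite{GV} identified the rate of divergence with the 3d-index, and indicated
an extension to peripheral classes. For the empty link, Theorem~\ref{thm.res}
below is a form of their result. We write the sum in the skein language of
Roberts~\cite{Ro}. That fusion with large colors degenerates to a vertex model is
familiar from dynamical quantum groups~\cite{EV}. Removing the homological
hypothesis by enlarging the lattice was sketched, for the even part,
in~\cite[Sec.~5.4]{GY2}.
\end{remark}

\begin{remark}
For the empty link, \eqref{eq.GY} is the formula of Gang and
Yonekura~\cite{GaYo}, simplified by Theorem~\ref{thm.2}(b). Celoria, Hodgson and
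Rubinstein~\cite{CHR} proved that formula for fillings of a standard cusp that
leave another cusp unfilled, and computed it for many closed manifolds. The new
point in Theorem~\ref{thm.3} is the descent to the skein module. A quantum trace
for Dehn fillings is proposed in~\cite{PR}, and a different $q$-series map on
skein modules, built from $\widehat Z$, appears in~\cite{Pa}.
\end{remark}

\begin{remark}
One would like a canonical map for \emph{every} closed hyperbolic 3-manifold,
computed by each suitable surgery presentation. We do not prove this. Nor do we
compare 1-efficient triangulations that are not joined by the moves of
Theorem~\ref{thm.2}(a). Theorem~\ref{thm.2}(b) needs no such comparison.
\end{remark}

\section{The 3d-index of the quantum gluing module}

\subsection{Conventions}\label{sub.conventions}

We follow~\cite{GY2}. Put $\kappa=\iu q^{1/4}$, so that $\kappa^2=-q^{1/2}$, and
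put $(q)_k=\prod_{j=1}^k(1-q^j)$. Series lie in $\BZ[\iu](\!(q^{1/8})\!)$, and
$\val$ is the least exponent of $q$. For a vector $n$, we write $\sigma(n)$ for
the sum of its entries and $\|n\|^2$ for the sum of their squares.

Let $\T$ have $N$ tetrahedra, hence $N$ edges. On $\BR^3$ set
\[
\omega(y,y')=\sum_{j\in\BZ/3}(y_jy'_{j+1}-y_{j+1}y'_j),\qquad
\delta(y)=y_1y_2+y_2y_3+y_3y_1,
\]
and extend both to $\BR^{3N}$ by summing over the tetrahedra. Let
$E_e,\Delta_j\in\BZ^{3N}$ be the edge and tetrahedron solutions. The quantum
torus is spanned by monomials $\mon P$, for $P\in\BZ^{3N}$, with
\[
\mon P\mon{P'}=q^{\omega(P,P')/8}\mon{P+P'},\qquad \mon{\Delta_j}=\kappa .
\]
The gluing module $\qglue(\T)$ is its quotient by the left ideal generated by the
$\hat z_j^{-2}+(\hat z''_j)^2-1$ and the right ideal generated by the
$\mon{E_e}-\kappa^2$.

A \emph{coloring} is a vector $n\in\BZ^N$ indexed by the edges. Put
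\[
\bar n=\sum_en_eE_e,\qquad \E^n=\kappa^{-2\sigma(n)}\mon{\bar n}.
\]
In one tetrahedron, $\bar n$ lists the three sums of opposite colors. Let $g_i$
be the coloring that counts the ends of each edge at the $i$-th cusp. The
all-ones coloring is $\one=\frac12\sum g_i$. Set
\[
\Lambda_0=\bigoplus_i\BZ g_i,\qquad \Lambda=\Lambda_0+\BZ\one .
\]
The vector $\bar n$ lies in the span of the $\Delta_j$ exactly when $n$ lies in
the span of the $g_i$~\cite{NZ}. The integer points of that span form $\Lambda$,
as one sees by going around a face. A triangulated torus has twice as many
triangles as vertices, so $\E^n=1$ for $n\in\Lambda$.

Let $\gamma$ be an oriented essential simple closed curve, transverse to the
triangulation of a cusp. In each triangle it either cuts off a corner or makes a
U-turn. Let $C_\gamma\in\BZ^{3N}$ count the corners on its left minus those on
its right, and let $u(\gamma)$ count left minus right U-turns. Put
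\[
\qm_\gamma=\kappa^{u(\gamma)}\mon{C_\gamma}.
\]
This is the usual holonomy. Removing a U-turn does not change it, because
$\mon{\Delta_j}=\kappa$. Pushing $\gamma$ across an end of the edge $e$
multiplies it by $\E^{\pm e}$. So it acts on $\qglue(\T)$ as the monomial
attached to the class of $\gamma$ in~\cite{GY2}.

The form $\omega$ vanishes between edge solutions, and between edge and
peripheral solutions. On peripheral solutions it is twice the intersection
form~\cite{NZ}. For $\gamma$ on one torus we have, by~\cite[Sec.~5.5]{GY2},
\begin{equation}\label{eq.peri}
\qtr_\T(K_\gamma x)=(\qm_\gamma+\qm_\gamma^{-1})\qtr_\T(x).
\end{equation}

\subsection{Definition of the index}\label{sub.def}

For $y\in(\frac12\BZ)^3$ put
\begin{equation}\label{eq.J}
J(y)=(q)_\infty\sum_k\kappa^{2k}
\frac{q^{\delta(x)/2}}{(q)_{x_1}(q)_{x_2}(q)_{x_3}},\qquad x=y+(k,k,k),
\end{equation}
where $k\in\frac12\BZ$ runs over the values for which $x\in\BN^3$. Thus $J(y)=0$
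unless the entries of $y$ are congruent modulo $\BZ$. For integral $y$ this is
the symmetric tetrahedron index $J_\Delta$, by~\cite[Prop.~1.3]{GV}.

Define $I_N(\mon P)=\prod_jJ(-P_j/2)$, where $P_j\in\BZ^3$ is the part of $P$ in
the $j$-th tetrahedron. Shifting $k$ shows that $I_N$ respects
$\mon{\Delta_j}=\kappa$. It kills the left ideal in the definition of
$\qglue(\T)$. Indeed, up to a multiple of $\Delta_j$, either $P_j$ is even and
this is the $q$-difference equation for $J_\Delta$ used in~\cite[Sec.~5.3]{GY2},
or all three terms vanish. We set
\begin{equation}\label{eq.IT}
I_\T(z)=\sum_{n\in\BZ^N/\Lambda}I_N(\E^nz).
\end{equation}
Lemma~\ref{lem.proper} shows that the sum converges. A shift of $n$ then shows
that it kills the right ideal, so $I_\T$ is defined on $\qglue(\T)$.

Suppose that $P$ is even. The term $I_N(\E^n\mon P)$ vanishes unless the sums of
$n$ around all the faces have the same parity. After adding $\one$ if necessary,
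$n$ is then a mod 2 cocycle on the space obtained by coning off each boundary
torus. If $H_1(\partial M;\BZ/2)\to H_1(M;\BZ/2)$ is onto, this cocycle is a
coboundary, so $n\in2\BZ^N+\Lambda$. In that case \eqref{eq.IT} is the sum
of~\cite[Sec.~5.4]{GY2}. For general $M$, the series $I_\T(\qm_\gamma)$ is the
3d-index summed over all $Q$-normal classes with the given boundary, in the sense
of~\cite{GHHR}. This is what we mean by the 3d-index of $\gamma$.

\subsection{Convergence}\label{sub.conv}

Fix a slope $\alpha$, drawn without U-turns. Let $Q_\alpha$ be the space of
vectors
\[
F=\sum_ex_eE_e+\sum_jy_j\Delta_j+pC_\alpha,
\]
and put $\chi(F)=-2\sum x_e-\sum y_j$. We call $\alpha$ \emph{efficient} if
\begin{equation}\label{eq.eff}
\chi(F)+2|p|<0\quad\text{for all nonzero $F\in Q_\alpha$ with $F\ge0$ and
$\delta(F)=0$.}
\end{equation}
The rational such $F$ are, up to scale, the embedded closed or spun normal
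surfaces with boundary slope $\alpha$. The left side is the Euler characteristic
after the boundary curves are capped off~\cite{GHHR}. In particular, the case
$p=0$ of~\eqref{eq.eff} holds because $\T$ is 1-efficient.

If $r=1$, all but finitely many slopes are efficient. Indeed, the solutions
$F\ge0$ of the matching equations with $\delta(F)=0$ form $3^N$ convex cones, and
$\omega$ vanishes on each. So each cone carries at most one boundary slope.

For $y\in\BR^{3N}$, let $\min y$ be the sum over the tetrahedra of the least
coordinate. Let $y^*$ be obtained by subtracting the least coordinate in each
tetrahedron. Put
\[
v(P)=\tfrac12\big(\delta(y^*)-\min y\big),\qquad\text{where }y=-P/2 .
\]
The valuations of the terms of~\eqref{eq.J} increase with $k$, so
$\val I_N(\mon P)\ge v(P)$. Hence $I_N(\E^n\qm_\alpha^k\mon P)$ has valuation at
least
\[
v_P(n,k)=-\tfrac12\sigma(n)+\tfrac18\omega(\bar n+kC_\alpha,P)
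+v(\bar n+kC_\alpha+P).
\]
This number depends on $n$ only modulo $\Lambda$. We write $v_P(n)=v_P(n,0)$.

\begin{lemma}\label{lem.proper}
For each $P$, the function $v_P(n)$ tends to infinity on $\BZ^N/\Lambda$. If
$\alpha$ is efficient, then $v_P(n,k)-|k|/2$ tends to infinity on
$(\BZ^N/\Lambda)\times\BZ$.
\end{lemma}

\begin{proof}
We prove the second statement. The first is the same argument with $k=p=0$. Put
$S_0=P/2$ and $X=(-(\bar n+kC_\alpha)/2-S_0)^*$. Then $X\in\frac12\BZ^{3N}$
determines $k$ and the class of $n$. Also $X+S_0\in Q_\alpha$, and
\[
2v_P(n,k)=-\chi(X+S_0)+\omega(S_0,X)+\delta(X).
\]
The vector $X$ lies in one of $3^N$ polyhedra, each given by $X\ge0$,
$X+S_0\in Q_\alpha$, and the vanishing of one chosen coordinate in each
tetrahedron. Write $X=X_0+F$, with $X_0$ in a fixed bounded part of the
polyhedron and $F$ in its recession cone.

Since $\omega$ vanishes on $Q_\alpha$, we have $\omega(S_0,F)=-\omega(X_0,F)$.
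Since $X_0,F\ge0$, we have $\delta(X_0+F)\ge\delta(F)+|\omega(X_0,F)|$. Therefore
\[
2v_P(n,k)-|k|\ge\delta(F)-\chi(F)-2|p|-O(1),
\]
where $p$ is the coefficient of $C_\alpha$ in $F$. On the unit sphere of the
cone, $\chi+2|p|$ is bounded above by a negative constant near the zero set of
$\delta$, by~\eqref{eq.eff}. Elsewhere $\delta$ is bounded below by a positive
constant. So the right side grows at least linearly in $\|F\|$.
\end{proof}

\section{A state sum with finite colors}

\subsection{The weights and their residue}

Let $\Sigma$ be the dual surface of $\T$. It bounds a handlebody $H$, the
complement of the edges. Each face $f$ gives a circle $A_f\subset\Sigma$ that
bounds a disk in $H$. Each edge $e$ gives a circle $B_e$, and attaching 2-handles
along the $B_e$ recovers $M$. The $A_f$ cut $\Sigma$ into \emph{lanterns}, which
are four-holed spheres, one for each tetrahedron. The $B_e$ meet each lantern in
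its six \emph{standard arcs}.

We use the recoupling calculus of~\cite{KL,MV}, with
$[a]=(q^{a/2}-q^{-a/2})/(q^{1/2}-q^{-1/2})$. A \emph{cable} of color $a$ consists
of $a$ parallel strands carrying the Jones--Wenzl projector. A network with an
inadmissible vertex is zero. With $s=(a+b+c)/2$, the loop and the theta graph
have the values
\begin{equation}\label{eq.theta}
U(a)=\kappa^{-2a}\frac{1-q^{a+1}}{1-q},\qquad
\theta(a,b,c)=\frac{\kappa^{-2s}}{1-q}\,
\frac{(q)_{s+1}(q)_{s-a}(q)_{s-b}(q)_{s-c}}{(q)_a(q)_b(q)_c}.
\end{equation}
The \emph{fusion rule} writes a strand next to a cable of color $a$ as a sum of
two networks, in which they merge into a cable of color $b=a\pm1$. The
coefficient is $U(b)/U(\max(a,b))$.

Over $\BQ(q^{1/4})$, the skein module of the double of $H$ is freely spanned by
the empty link~\cite{HP,Pr2}. Let $\langle\,\cdot\,\rangle$ be the resulting
evaluation. It is computed by cutting along the doubled face disks and projecting
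the strands through each of these spheres to their invariant part.

Let $D$ be a link diagram on $\Sigma$, pushed slightly into $H$. Let $B(n)$ be
the union of the cables $B_e$ with colors $n_e$, lying above $D$. Define
\[
w_n(D)=\prod_eU(n_e)\,\langle B(n)\cup D\rangle ,
\]
and set $w_n(D)=0$ if some $n_e<0$. Only quantum integers occur in denominators,
so $w_n(D)\in\Laur$.

Call a family of series \emph{bounded} if its valuations are bounded below and,
for each power of $q$, its coefficients are bounded. Sums and products of bounded
families are bounded. The families $q^k$, $(q)_k^{\pm1}$ and $(1-q^{k+1})^{\pm1}$,
for $k\ge0$, are bounded. Call a family $(f_n)_{n\in\BZ^N}$ \emph{tame} if the
following conditions hold.
\begin{itemize}
\item[(T1)] The family is bounded, and each coefficient vanishes outside finitely
many orthants $n_0+\sum_i\BN g_i$.
\item[(T2)] For each $n$, the series $f_{n+\sum h_ig_i}$ has a $q$-adic limit
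$f_n^\infty$ as all $h_i\to\infty$.
\end{itemize}
A bounded multiple sequence with a limit has that limit as its Abel mean. So for
a tame family, and any linear function $L$ with all $L(g_i)>0$,
\begin{equation}\label{eq.abel}
\Res(f):=\sum_{n\in\BZ^N/\Lambda_0}f_n^\infty
=\lim_{t\to1^-}\prod_{i=1}^r\big(1-t^{L(g_i)}\big)\sum_nt^{L(n)}f_n .
\end{equation}
The last limit is taken for each coefficient separately.

\begin{theorem}\label{thm.res}
If $\T$ is 1-efficient, then $w_n(D)$ is tame and
$\Res w(D)=I_\T(\qtr_\T D)$.
\end{theorem}

\subsection{The quantum trace of a lantern}

We recall the definition of $\qtr_\T$ from~\cite[Secs.~2--3]{GY2}. Each circle
$A_f$ is divided by three punctures into three boundary edges, and each of these
meets one $B_e$. Cut $D$ along the $A_f$, order the heights of the endpoints on
each boundary edge by an orientation of $A_f$, and sum over matching states
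$\pm$. Then apply a local trace, which we also denote by $\qtr$, to the stated
diagram in each lantern.

To describe the local trace, draw the lantern to the left of a boundary circle.
Number the boundary edges $1,2,3$ from top to bottom, let heights increase upward
along each, and list states from top to bottom. Let $d(x)\in\BZ^3$ record the
sums of the states of $x$ on the three edges. Besides the Kauffman relations, the
local trace satisfies the following.
\begin{itemize}
\item[(R1)] A trivial arc on a boundary edge equals $q^{-1/8}$ if its states are
$(+,-)$, equals $-q^{-5/8}$ if they are $(-,+)$, and is zero otherwise.
\item[(R2)] A strand that turns back near a boundary edge equals
$q^{1/8}(-,+)-q^{5/8}(+,-)$. Here the strand is cut, and its two new ends are
placed on the edge with these states.
\item[(R3)] Let $C_{\mu\nu}$ be the arc around the puncture between edges $1$ and
$2$, placed below $x$. Then
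\[
x\cup C_{\mu\nu}=q^{\omega(d(x),(\mu,\nu,0))/8}\zeta_{\mu\nu}\,x,\qquad
(\zeta_{++},\zeta_{--},\zeta_{+-},\zeta_{-+})=(\kappa,\kappa^{-1},1,0),
\]
and cyclically at the other punctures.
\end{itemize}
A stack of standard arcs has trace zero unless each arc has equal states at its
two ends. In that case its trace is $\mon P$ with $P=-\bar d$, where $d\in\BZ^6$
records the sum of the states of the copies of each standard arc.

\begin{lemma}\label{lem.reduce}
Every stated diagram on the lantern can be rewritten as a combination of stacks
of standard arcs, using isotopy, the Kauffman relations, and
\textup{(R1)--(R3)} read from left to right.
\end{lemma}

\begin{proof}
Two consecutive heights can be exchanged: redraw the pair with a crossing,
resolve it, and apply (R1) and (R2), as in~\cite[Lem.~2.4]{Le}. An endpoint can
be moved past a puncture: cut its strand at the next boundary edge by (R2), bring
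the resulting corner arc to the bottom, and remove it by (R3). So endpoints can
be slid along the boundary circles.

Choose three standard arcs that connect the four boundary circles. Their
complement is a disk, so the diagram can be drawn as parallel copies of these
arcs together with tangles in the four collars. Resolve all crossings. In each
collar, remove the arcs with both ends on the boundary by sliding and (R1), and
cut the remaining components that miss the boundary by (R2), always starting with
an outermost one. Slide the surviving arcs until they are straight, and reorder
the heights.
\end{proof}

\subsection{The lantern at finite colors}

Let $x$ be a stated diagram on a lantern, drawn as above, and let $n$ color the
six standard arcs. Place these six cables above $x$, so that each cable is the
highest strand at both of its ends. Cap each boundary circle by a disk containing
the planar tree of Figure~\ref{fig.tree}. The cable runs down its boundary edge
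and meets the endpoints of $x$ in turn. At an endpoint with state $\mu$ its color
changes from $a$ to $a-\mu$. The three cables end with the colors $m=n-d(x)$ and
meet at a central vertex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (0,0) rectangle (2,4.5);
\draw (2,0)--(2,4.5);
\foreach \y in {0,1.5,3,4.5} \draw[fill=white] (2,\y) circle (0.06);
\foreach \j/\y in {1/3,2/1.5,3/0}{
\draw[very thick] (0,\y+1.2) node[left]{$n_{\j}$} -- (2.5,\y+1.2)
 -- (2.5,\y+0.25) -- (3.4,\y+0.25) -- (5,1.75);
\draw (0,\y+0.85)--(2.5,\y+0.85) (0,\y+0.5)--(2.5,\y+0.5);
\node[above] at (3.05,\y+0.25) {$m_{\j}$};}
\fill (5,1.75) circle (0.08);
\end{tikzpicture}
\caption{The tree that caps a boundary circle. The thin strands belong to $x$.}
\label{fig.tree}
\end{figure}

If $x$ has $k$ endpoints on the circle, and $n,m,d\in\BZ^3$ refer to its three
edges, put
\begin{equation}\label{eq.phi}
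\phi=\kappa^{\sigma(m)/2}\,q^{(\|m\|^2-\|n\|^2-k)/16+\omega(n,d)/8}.
\end{equation}
Let $\ev_n(x)$ be the bracket of the closed network, multiplied by the four
factors $\phi$.

The \emph{corner numbers} of a face with colors $a,b,c$ are $(a+b-c)/2$ and its
two permutations. We say that $n$ \emph{becomes large} if all its corner numbers
tend to infinity. We write $f\simeq f'$ if $f/f'$ and $f'/f$ are bounded and tend
to $1$ as $n$ becomes large.

We need two standard computations. The first is the twist coefficient. Consider a
vertex that merges a strand and a cable of color $a$ into the color $a-\mu$. Draw
it with the merged cable pointing down, and let its two upper legs cross, with
the one that starts on the right passing over. This multiplies the vertex by
\begin{equation}\label{eq.twist}
\eta_\mu(a)=\kappa^{1+\mu}q^{\mu a/4}.
\end{equation}
Now take a single boundary edge, with $k$ endpoints and with $m=n-d$. A half
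twist of the cable and its strands, with the higher ones passing over, turns the
tree on that edge into $\eta$ times its mirror image. Joining the tree to its
mirror image gives $\beta$ times a cable of color $m$. Here
\begin{equation}\label{eq.etabeta}
\eta=\prod\eta_\mu(a)=\kappa^{k+d}q^{(n^2-m^2+k)/8},\qquad
\beta=\prod_{\mu=+}\frac{U(a)}{U(a-1)}\simeq\kappa^{-k-d},
\end{equation}
where the products run over the endpoints. Trees with different states are
orthogonal.

The second computation concerns a triangle. Take a vertex with colors
$(a-\mu,b-\nu,c)$, and join its first two legs by a planar strand, beyond which
their colors are $a$ and $b$. The result is $T_{\mu\nu}$ times the vertex
$(a,b,c)$. With $\tau=(a+b-c)/2$, we have
\begin{equation}\label{eq.T}
\begin{aligned}
T_{++}&=1,&
T_{--}&=\frac{\theta(a+1,b+1,c)}{\theta(a,b,c)}\simeq\kappa^{-2},\\
T_{+-}&=\frac{[b+1-\tau]}{[b+1]}\simeq q^{\tau/2},\qquad&
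T_{-+}&=\frac{[a+1-\tau]}{[a+1]}\simeq q^{\tau/2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.rel}
The relations \textup{(R1)--(R3)} hold for $\ev_n$, with each coefficient
replaced by a bounded function of $n$ that converges to it as $n$ becomes large.
\end{lemma}

\begin{proof}
If a vertex on the left side of a relation is inadmissible, we use the
coefficient $0$. This does not affect the limits.

Adding two endpoints with opposite states on one edge multiplies $\phi$ by
$q^{-1/8}$. Suppose that the cable has color $a$ there. Removing a bubble gives
the coefficients $q^{-1/8}$ and $q^{-1/8}U(a+1)/U(a)$ in (R1), and gives zero for
equal states. The fusion rule gives $q^{1/8}$ and $q^{1/8}U(a-1)/U(a)$ in (R2).
These have the required limits, by~\eqref{eq.theta}.

For (R3), let $(a,b,c)=n-d(x)$ and $d'=(\mu,\nu,0)$. The end of $C_{\mu\nu}$ on
edge $2$ is the lowest one there, so the arc passes under the cable and the other
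strands on that edge. Slide it under the tree. It then crosses only the cable of
color $b$, which gives $\eta_\nu(b)$, and a planar triangle remains. The factor
$\phi$ is multiplied by
\[
\kappa^{-(\mu+\nu)/2}\,q^{-(a\mu+b\nu)/8+\omega(n,d')/8}.
\]
Since $\omega(n,d')=\omega(d(x),d')+\mu(c-b)+\nu(a-c)$, we obtain
\[
\ev_n(x\cup C_{\mu\nu})=q^{\omega(d(x),d')/8}\,
\kappa^{1+(\nu-\mu)/2}q^{(\nu-\mu)\tau/4}\,T_{\mu\nu}\,\ev_n(x).
\]
By~\eqref{eq.T}, the factor that replaces $\zeta_{\mu\nu}$ is $\simeq\kappa$,
$\kappa^{-1}$, $1$ and $\kappa^2q^\tau$ for the states $++$, $--$, $+-$ and $-+$,
respectively.
\end{proof}

\begin{proposition}\label{prop.local}
For a stated diagram $x$ on the lantern there are finitely many $P\in\BZ^3$ and
bounded families $u_P(n)$ such that
\begin{equation}\label{eq.localbound}
\ev_n(x)=\sum_Pq^{\omega(\bar n,P)/8+v(\bar n+P)}u_P(n).
\end{equation}
Suppose that $n$ becomes large, with $\bar n=P_0+(l,l,l)$ for a fixed $P_0$, and
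that the total color at each boundary circle is even. Then
\begin{equation}\label{eq.locallimit}
\kappa^{-l}\ev_n(x)\longrightarrow
\frac{(q)_\infty^2}{1-q}\,I_1\big(\mon{P_0}\qtr x\big).
\end{equation}
\end{proposition}

\begin{proof}
Apply the rewriting of Lemma~\ref{lem.reduce} to both $\ev_n(x)$ and $\qtr x$. By
Lemma~\ref{lem.rel}, we may then assume that $x$ is a stack of standard arcs.

Each bundle of standard arcs, with its cable, makes a half twist in our drawing,
because the heights are ordered in opposite directions at its two ends. So
$\ev_n(x)=0$ unless the states at the two ends agree. If they agree, the bundle
collapses to a single cable of color $m=n-d$, with the factor
$\eta\beta\simeq q^{(n^2-m^2+k)/8}$. This cancels the corresponding powers of $q$
in the two adjacent factors $\phi$.

Two standard arcs meet a common boundary circle exactly when they are not
opposite. Hence the sum of $\omega(n,d)$ over the four circles is
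$-\omega(\bar n,\bar d)$. The sign is the one for which the product
of~\cite{GY2}, the stacking product times $q^{-\sum\omega(d,d')/8}$, gives
$\hat z\hat z'=q^{1/4}\hat z'\hat z$. With $P=-\bar d$ we conclude that
\[
\ev_n(x)\simeq q^{\omega(\bar n,P)/8}\,\kappa^{\sigma(m)}\Tet(m),\qquad
\bar m=\bar n+P,
\]
where $\Tet$ is the tetrahedral network.

In the Racah formula for $\Tet$~\cite{KL,MV}, substitute
$[a]!=q^{-a(a-1)/4}(q)_a/(1-q)^a$. The result is
\[
\kappa^{\sigma(m)}\Tet(m)=\frac1{1-q}\sum_k\kappa^{2k}
\frac{q^{\delta(\xi)/2}}{(q)_{\xi_1}(q)_{\xi_2}(q)_{\xi_3}}\cdot
\frac{(q)_{s+1}\prod_{i,j}(q)_{t_i+\xi_j}}{\prod_e(q)_{m_e}\prod_i(q)_{t_i}} .
\]
Here $\xi=-\bar m/2+(k,k,k)$, the usual summation variable is $s=\sigma(m)/2-k$,
and $t_i$ is $s$ minus half the sum of the colors on the $i$-th face. The sum
runs over the $k$ for which the three $\xi_j$ and the four $t_i$ are in $\BN$.

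The last fraction is bounded. For fixed $\xi$ it tends to
$(q)_\infty^{1+12-6-4}=(q)_\infty^3$ as $n$ becomes large. Comparison
with~\eqref{eq.J} gives both claims.
\end{proof}

\subsection{Gluing the lanterns}

\begin{proof}[Proof of Theorem~\ref{thm.res}]
At each face, the trees of Figure~\ref{fig.tree} with admissible states form an
orthogonal basis of the invariants. Their norms are $\theta(m)\prod\beta$. So
cutting along the face gives a sum over states, with the tree on one side, its
mirror image on the other, and the inverse norm as coefficient.

On the mirror side, the heights are ordered against our drawing convention.
Redrawing them replaces the mirror tree by $\prod\eta^{-1}$ times the standard
one. By \eqref{eq.theta} and~\eqref{eq.etabeta},
\[
\frac1{\theta(m)\prod\eta\beta}=\frac1{u_f}\,
\kappa^{\sigma(m)}q^{(\|m\|^2-\|n\|^2-k)/8},
\]
where $u_f^{-1}$ is bounded and $u_f\to(q)_\infty/(1-q)$. The monomial on the
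right is the product of the two factors $\phi$ at this face. Their terms
$\omega(n,d)$ cancel, because the two sides have opposite cyclic orders. Hence
\begin{equation}\label{eq.glue}
w_n(D)=\prod_eU(n_e)\sum_{\text{states}}\ \prod_fu_f^{-1}\prod_{j=1}^N\ev_n(D_j),
\end{equation}
where the $D_j$ are the stated diagrams that define $\qtr_\T D$.

By~\eqref{eq.localbound}, $w_n(D)$ is a finite sum of terms $q^{v_P(n)}$ times a
bounded family. By Lemma~\ref{lem.proper}, each coefficient is supported on
finitely many classes modulo $\Lambda_0$. Adding $g_i$ to $n$ raises the corner
numbers at the $i$-th cusp by one and fixes the others. The corner numbers are
bounded below on the support of $w_n(D)$, so (T1) holds.

Call $n$ \emph{even} if the total color of $B(n)\cup D$ on each $A_f$ is even.
Otherwise $w_n(D)=0$. For even $n$, apply~\eqref{eq.locallimit}. There are $N$
edges, $2N$ faces and $N$ tetrahedra, so the powers of $1-q$ and $(q)_\infty$
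in~\eqref{eq.glue} cancel. This proves (T2), with
\[
w_n^\infty(D)=I_N(\E^n\qtr D),
\]
where $\qtr D$ is the state sum of the local traces.

It remains to compare the ranges of summation. The rewriting of
Lemma~\ref{lem.reduce} preserves the parity of the number of endpoints on each
circle. Also $J(-\bar m/2)=0$ unless the four face sums of $m$ have the same
parity. Since $M$ is connected, $I_N(\E^n\qtr D)$ vanishes unless $n$ or $n+\one$
is even, and only one of these can be. So the sum over even $n$ modulo
$\Lambda_0$ is the sum~\eqref{eq.IT}.
\end{proof}

In particular, $I_\T\circ\qtr_\T$ vanishes on links that are nonzero in
$H_1(M;\BZ/2)$. Such links contribute to~\eqref{eq.ext} only together with a
class $\gamma$ that has the same image in $H_1(M;\BZ/2)$.

\subsection{Change of triangulation}

\begin{proof}[Proof of Theorem~\ref{thm.2}(a)]
Each $w_n(D)$ lies in $\Laur$, so the residue does too.

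Suppose that a curve $B_0\subset\partial H$ meets a properly embedded disk in
exactly one point. Let $H'$ be the handlebody obtained by attaching a 2-handle
along $B_0$. For any skein $y$ in $H$ we have the finite sum
\begin{equation}\label{eq.cancel}
\sum_aU(a)\langle B_0(a)\cup y\rangle_H=\langle y\rangle_{H'} .
\end{equation}
This is handle cancellation, as in~\cite{Ro}. To check it, fuse the strands of
$y$ through the disk into one cable of color $b$. Cutting along the doubled disk
gives zero unless $a=b$, and in that case it joins the two cables with the factor
$1/U(a)$. The effect is to slide these strands over $B_0$.

The new edge of a 2--3 move occurs exactly once in a new face, so
\eqref{eq.cancel} removes it. For a 0--2 move, first remove the edge of degree
two in the same way. The two copies of the split edge then cobound a disk, and
\eqref{eq.cancel} removes one of them.

In both cases, summing $w_n(D)$ over the colors of the removed edges gives the
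weight for the old triangulation. Now apply~\eqref{eq.abel} to both
triangulations, with $L$ the sum of the colors of the remaining edges.
\end{proof}

\section{Weyl symmetry}

\subsection{Peripheral curves at large colors}

The complement of the $B_e$ in $\Sigma$ is $\partial M$ with the vertices of the
cusp triangulation removed. The circles $A_f$ cut it into the cusp triangles. Let
$\Gamma$ be a union of oriented essential simple closed curves $\gamma_i$ in this
complement, at most one on each torus, placed above $D$.

A \emph{mark} on $\gamma_i$ is a short arc along which it runs next to a cable.
We take the marks at different places along the cables. At a mark the fusion rule
has two terms. We say that a term has \emph{spin} $\epsilon=\pm1$ if it changes
the color by $\epsilon$ when the cable is on the left of the curve, and by
$-\epsilon$ when the cable is on the right. Choose one mark and one spin
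$\epsilon_i$ for each curve. Let $w_n^\epsilon(\Gamma,D)$ be the corresponding
part of $w_n(\Gamma\cup D)$.

\begin{proposition}\label{prop.spin}
The family $w^\epsilon_n(\Gamma,D)$ is tame, and its residue is
\[
I_\T\Big(\prod_i\qm_{\gamma_i}^{\epsilon_i}\,\qtr_\T D\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: condition \textup{(T1)}.} Slide each mark along its cable to the
boundary of its lantern. There the chosen fusion term is one of the two terms of
(R2), applied at the top of a boundary edge. So $w_n^\epsilon$ is given by a sum
like~\eqref{eq.glue}, with bounded coefficients and with stated diagrams that
have some extra endpoints. Condition (T1) follows as before.

From now on, $n$ varies in one class modulo $\Lambda_0$.

\emph{Step 2: fusing $\Gamma$ into the cables.} Isotope $\Gamma$ so that, outside
collars of the $A_f$, it consists of arcs parallel to the cables. Fuse these arcs
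into their cables one at a time, taking the nearest first on each side. This
assigns a spin to each arc. Multiply by $\kappa$ every vertex at which fusion
lowers the color. With this normalization, the fusion coefficients are bounded
and tend to $1$.

We may assume that the marks lie in the collars. At a mark we fuse the marked
strand first, and its spin is prescribed. To cross a collar we pass through a
sequence of events of three kinds, fusing between consecutive events.
\begin{itemize}
\item[(i)] Two strands on opposite sides of a cable of color $a$ exchange their
order of fusion. If they change the color in the same direction, nothing happens.
On the other two terms, the recursion for the Jones--Wenzl projector gives the
matrix
\begin{equation}\label{eq.exchange}
\begin{pmatrix}1-\rho^2&\rho\\-\rho&1\end{pmatrix},\qquad
\rho=\frac1{[a+1]}\simeq(1-q)q^{a/2}.
\end{equation}
\item[(ii)] Two consecutive strands on the same side of a cable are joined by a
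U-turn. This gives a bubble, which vanishes unless the spins agree. If the inner
strand changes the color by $\mu$, its normalized value is $\simeq\kappa^{-\mu}$.
For spin $\epsilon$, this is $\kappa^{\epsilon}$ at a left U-turn and
$\kappa^{-\epsilon}$ at a right U-turn.
\item[(iii)] The strand fused last passes from one cable to the neighboring
cable. What remains is a single strand joining the two cables, which we call a
\emph{rung}. The two cables lie on opposite sides of the curve. So if the spin is
preserved, their colors both rise or both fall across the rung, and exactly one
of its two vertices carries the factor $\kappa$.
\end{itemize}

\emph{Step 3: absorbing the rungs.} The layer above $D$ now consists of cables,
with rungs in the collars. Cut at one end of each collar and
use~\eqref{eq.glue}.

Suppose that the rung nearest to a tree joins cables $1$ and $2$. Using
Lemmas~\ref{lem.reduce} and~\ref{lem.rel}, slide all endpoints of the stated
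diagram to edge $3$. The rung then forms a planar triangle with the central
vertex. Removing it gives a factor $T_{\mu\nu}$, changes the first two colors by
$(\mu,\nu)$, and changes $\phi$.

Now $d=(0,0,d_3)$, so $\omega((1,1,0),d)=0$. Hence for $\mu=\nu$ only the power
of $\kappa$ in $\phi$ changes. By~\eqref{eq.T} the total factor is
$\simeq\kappa^{-1}$, for both signs. It cancels the factor $\kappa$ from (iii).
For $\mu\ne\nu$ the change in $\phi$ is a fixed monomial, and the total factor is
$q^{\tau/2}$ times a bounded family. Repeat this until no rungs remain.

\emph{Step 4: the limit.} Each term is now a product of bounded factors,
$\prod U(n_e)$, and lantern evaluations whose colors differ from $n$ by fixed
amounts. By~\eqref{eq.localbound} these products are bounded as $n$ varies in its
class. A term in which some curve changes its spin contains a factor $\rho$ or
$q^{\tau/2}$, so it tends to zero.

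In the remaining term, each $\gamma_i$ has the constant spin $\epsilon_i$. The
lantern colors replace $\bar n$ by $\bar n+\sum\epsilon_iC_{\gamma_i}$, and the
U-turns contribute $\kappa^{\sum\epsilon_iu(\gamma_i)}$. The endpoints were slid
in Step 3 by relations whose limits hold for the local trace. So when $n$ is even
for $\Gamma\cup D$, \eqref{eq.locallimit} gives the limit
\[
I_N\Big(\E^n\prod_i\qm_{\gamma_i}^{\epsilon_i}\,\qtr D\Big).
\]
Here we used that $\E^n$ and the $\qm_{\gamma_i}$ commute. The parity argument in
the proof of Theorem~\ref{thm.res} identifies the sum of these limits with the
stated residue.
\end{proof}

\subsection{Moving a curve around its cusp}

\begin{proof}[Proof of Theorem~\ref{thm.2}(b)]
It suffices to change the sign at the first cusp. Let $\beta$ be primitive, and
put $\qm=\qm_\beta$ and $K=\qm+\qm^{-1}$. Every power of $\qm$ lies in
$\qm\,\BZ[K]+\BZ[K]$, and $\qm^d-\qm^{-d}\in(\qm-\qm^{-1})\BZ[K]$.
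By~\eqref{eq.peri}, polynomials in $K$ can be absorbed into $x$. So it is enough
to prove that
\begin{equation}\label{eq.goal}
I_\T\Big((\qm_{\gamma_1}-\qm_{\gamma_1}^{-1})
\prod_{i\ge2}\qm_{\gamma_i}\,\qtr_\T D\Big)=0
\end{equation}
for every diagram $D$, when $\gamma_1$ is primitive and each other $\gamma_i$ is
primitive or zero.

Draw the nonzero $\gamma_i$, $i\ge2$, as simple curves. Give each a fixed mark
with spin $+1$, and suppress them and $D$ from the notation.

Cut the first torus along $\gamma_1$. The result is an annulus that contains the
$p=\sigma(g_1)$ vertices of the cusp triangulation. Push $\gamma_1$ to its left
across these vertices, one at a time. We obtain curves
$\gamma^0,\gamma^1,\dots,\gamma^p$, and $\gamma^p$ is isotopic to $\gamma^0$ in
the complement of the cables.

Consider the step from $\gamma^j$ to $\gamma^{j+1}$, across an end of the edge
$e$. The curve $\gamma^j$ runs along a short arc of $B_e$, with the cable on its
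left. We mark it there. The curve $\gamma^{j+1}$ runs along the complementary
long arc, with the cable on its right. Let $W(a,b)$ be the network in which $B_e$
has color $a$ on the long arc and $b=a\pm1$ on the short arc, and the rest of the
curve is attached at the two ends of the short arc.

Fusing $\gamma^j$ with $B_e(a)$, and including the weight $U(a)$, gives
\[
\sum_b\frac{U(a)U(b)}{U(\max(a,b))}\,W(a,b).
\]
Fusing $\gamma^{j+1}$ with $B_e(b)$, and including the weight $U(b)$, gives the
same expression summed over $a$. So, if no other mark lies on $B_e$, we have the
exact identity
\begin{equation}\label{eq.slide}
w_n(\gamma^{j+1})=w^+_{n-e}(\gamma^j)+w^-_{n+e}(\gamma^j).
\end{equation}

Suppose instead that the mark of some $\gamma_i$, $i\ge2$, lies on $B_e$. It is
on the other side of the cable, and we may take it on the long arc. On the left
of~\eqref{eq.slide}, the spin of $\gamma_i$ is defined by fusing it before
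$\gamma^{j+1}$. On the right it is defined by fusing it after $\gamma^{j+1}$. So
\eqref{eq.slide} holds up to an error, which satisfies (T1) because both sides
do.

By~\eqref{eq.exchange}, the two projections differ by $q^{n_e/2}$ times a bounded
matrix. By Step 4 above, the error then has valuation at least $n_e/2-O(1)$ on
each orthant $n_0+\sum h_lg_l$. The edge $e$ joins the cusps $1$ and $i$, so
$n_e=h_1+h_i+O(1)$. Hence each coefficient of the error vanishes unless both
$h_1$ and $h_i$ are bounded.

Put $Z_j^\pm(t)=\sum_nt^{\sigma(n)}w_n^\pm(\gamma^j)$ and $Z_j=Z_j^++Z_j^-$. The
sum $Z_j$ does not depend on the mark on $\gamma^j$, so $Z_p=Z_0$. We have shown
that, for each coefficient,
\[
Z_{j+1}-Z_j=(t-1)\big(Z_j^+-t^{-1}Z_j^-\big)+O\big((1-t)^{2-r}\big)
\qquad(t\to1^-).
\]
Sum over $j$ and divide by $t-1$. This gives
\[
\sum_{j=0}^{p-1}\big(Z_j^+-t^{-1}Z_j^-\big)=O\big((1-t)^{1-r}\big).
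\]
Multiply by $\prod_{i=1}^r(1-t^{\sigma(g_i)})$ and let $t\to1$. The right side
tends to zero. All the $\qm_{\gamma^j}$ act in the same way on $\qglue(\T)$. So,
by~\eqref{eq.abel} and Proposition~\ref{prop.spin}, the left side tends to $p$
times the left side of~\eqref{eq.goal}.
\end{proof}

\section{Dehn filling}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
We prove the theorem for every efficient slope $\alpha$. Put $A=q^{1/4}$. Draw
the torus as seen from the cusp, with $\alpha$ pointing east and $\lambda$
pointing north. By Theorem~\ref{thm.2}(b), the sign of $\lambda$ does not
affect~\eqref{eq.GY}. Put $\qm=\qm_\alpha$ and $\ql=\qm_\lambda$, so that
$\qm\ql=A\,\qm_{\alpha+\lambda}=A^2\,\ql\qm$.

For a Laurent polynomial $z$ in $\qm$ and $\ql$, and $x\in\skein(M)$, set
\[
\Phi(z,x)=\sum_{k\in\BZ}y^k\,
I_\T\big((\ql-\ql^{-1})\,\qm^kz\,\qtr_\T x\big).
\]
We have $\ql^{\pm1}\qm^k=q^{\mp k/2}\qm^k\ql^{\pm1}$. So by
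Lemma~\ref{lem.proper}, the sum converges in the integral domain
$\BQ(\iu)[y^{\pm1}](\!(q^{1/8})\!)$. We extend $\Phi$ linearly over $\BQ(A)$. A
shift of $k$ and~\eqref{eq.peri} give
\begin{equation}\label{eq.Phi}
\Phi(\qm z,x)=y^{-1}\Phi(z,x),\qquad
\Phi(z,K_\gamma x)=\Phi\big(z(\qm_\gamma+\qm_\gamma^{-1}),x\big).
\end{equation}
Define $G(x)=-\frac12\Phi(\ql-\ql^{-1},x)|_{y=-1}$. We have
\[
(\ql-\ql^{-1})\,\qm^k\,(\ql-\ql^{-1})
=\qm_{k\alpha+2\lambda}+\qm_{k\alpha-2\lambda}-(q^{k/2}+q^{-k/2})\qm^k .
\]
With Theorem~\ref{thm.2}(b), this shows that $G(x)$ is the series~\eqref{eq.GY}.
Each $I_\T(\gamma;x)$ has coefficients in $\BZ[\iu]$ and equals
$\frac12I_\T(\qtr_\T(K_\gamma x))$. So it lies in $\Laur$, and so does $G(x)$.

The map $\skein(M)\to\skein(M(\alpha))$ is onto, and its kernel is spanned by the
differences $x'-x$, where $x'$ is a band sum of a link $x$ with
$\alpha$~\cite[Prop.~2.2]{Pr1}. Insert the projector of color $2$ across the
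band. This gives a skein
\begin{equation}\label{eq.Y}
Y=x'+\frac1{[2]}K_\alpha x,
\end{equation}
in which a \emph{stem} of color $2$ joins $x$ to the curve $\alpha$. It is enough
to show that $G(K_\alpha x)=-[2]G(x)$ and that $G(Y)=0$.

The first equality follows from~\eqref{eq.Phi} at $y=-1$, together with
\[
(\ql-\ql^{-1})(\qm+\qm^{-1})
=(A^{-2}\qm+A^2\qm^{-1})\,\ql-(A^2\qm+A^{-2}\qm^{-1})\,\ql^{-1}.
\]

For the second, draw $Y$ so that the stem leaves $\alpha$ heading south and then
descends into $M$. Let $Y_0$ be the skein in which the same stem is attached
instead to the east side of $\lambda$, turning south as it leaves. Let $Y_k$ be
the image of $Y_0$ under the Dehn twist that takes $\lambda$ to
$\lambda+k\alpha$. Resolving one crossing gives
\[
K_\alpha Y_k=AY_{k+1}+A^{-1}Y_{k-1},\qquad
K_{\lambda+k\alpha}Y=A^{-1}Y_{k+1}-A^{-3}Y_{k-1}.
\]
In the second formula, the smoothing with coefficient $A$ has the stem on the
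west side of the curve. Moving the stem under the curve to the east side
contributes $\eta_+(2)^{-1}=-A^{-4}$, by~\eqref{eq.twist}. It follows that
\[
(AK_{\alpha+\lambda}-A^{-1}K_{\alpha-\lambda})Y
=Y_2-2A^{-2}Y_0+A^{-4}Y_{-2}=A^{-2}(K_\alpha^2-4)Y_0 .
\]

In the quantum torus, $AK_{\alpha+\lambda}-A^{-1}K_{\alpha-\lambda}$ becomes
$(\qm-\qm^{-1})(\ql-\ql^{-1})$, and $K_\alpha^2-4$ becomes $(\qm-\qm^{-1})^2$.
Apply $\Phi(1,\cdot)$ and use~\eqref{eq.Phi}. We obtain
\[
(y^{-1}-y)\,\Phi(\ql-\ql^{-1},Y)=A^{-2}(y^{-1}-y)^2\,\Phi(1,Y_0).
\]
Cancel one factor $y^{-1}-y$ and set $y=-1$. This gives $G(Y)=0$, and
\eqref{eq.Y} now gives $G(x')=G(x)$.
\end{proof}

\end{document}
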